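\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\D{\mathcal D}
\title{Chains in the divisor graph:\\ a proof of Saias's Hypothesis A and a disproof of his Conjecture F}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A \emph{chain} is a finite sequence of distinct positive integers in which each term divides or is divided by the next one, that is, a simple path in the divisor graph. Let $\A(x)$ be the set of integers $n$ with $F(n)\le x$, where $F$ is the Schinzel--Szekeres function (see Section 2). For small $x$ it is easy to arrange this set in a single chain. Here is $\A(25)$:
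$$8-4-2-10-5-1-3-6-12 .$$
Saias \cite{S5} proved that $\A(x)$ contains a chain through a positive proportion of its elements. His Hypothesis~A asserts that some chain uses them all. We prove this in a stronger form.

\begin{theorem}
For every $x\ge1$, the set $\A(x)$ can be ordered as a chain. If $x\ge56$, any two distinct elements of $\A(x)$ can be prescribed as the ends of this chain.
\end{theorem}

We turn to the maximal length $f(x)$ of a chain of integers $\le x$. After work of Pomerance \cite{Pom}, Pollington \cite{Pol} and Tenenbaum \cite{Ten}, Saias \cite{S1} showed that $f(x)\asymp x/\log x$. For the lower limit of $f(x)(\log x)/x$ he obtained the bound $0.37$ in \cite{S5}, which Weingartner \cite{W3} raised to $0.76898$. Conjecture~F of \cite{S5} states that
$$f(x)\sim c\,\frac{x}{\log x}\qquad\text{for some constant } 3<c<7 .$$
This conjecture is false, because longer chains exist.

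\begin{theorem}
For all sufficiently large $x$, we have $\displaystyle f(x)\ge 7.02\,\frac{x}{\log x}$.
\end{theorem}

The subject began with a question of Erd\H os, Freud and Hegyv\'ari \cite{EFH} on the least common multiple of consecutive terms of a permutation. For permutations of all the positive integers, Mazet and Saias \cite{MS} obtained the bound $O(n(\log n)^2)$. For finite sequences, Theorem~2 gives the following.

\begin{corollary}
For all sufficiently large $n$, there are distinct positive integers $a_1,\dots,a_n$ such that $\operatorname{lcm}(a_i,a_{i+1})\le\frac17 n\log n$ for $1\le i<n$.
\end{corollary}

We do not claim that $7.02$ is optimal, and we do not study the convergence of $f(x)(\log x)/x$.

As in \cite{EFH,Ten,S5,MS}, we group integers into blocks according to their largest prime factor and join the blocks by connectors. The new point is the induction hypothesis: after removal of $1$ and of a set of small integers, what remains is a \emph{cycle}. Putting $1$ back lets us choose both ends of a block freely, and the removed integers become connectors for larger blocks. For Theorem~1, an identity of Saias \cite{S6} shows that there are enough connectors. For Theorem~2, we reach primes of order $\sqrt{x\log x}$ instead of $\sqrt x$, and we measure the chain with a formula of Weingartner \cite{W1,W2}. Both proofs include finite checks, whose data are given in the text.

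\section{Notation}

The letters $p,q$ denote primes. We write $P^+(n)$ and $P^-(n)$ for the largest and the smallest prime factor of $n$, with $P^+(1)=1$. We put $F(1)=1$ and
$$F(n)=\max\{dP^-(d): d\mid n,\ d>1\}\qquad(n\ge2).$$
Thus $F(pn)=\max(p^2,pF(n))$ when $p\ge P^+(n)$. We also put $S(t,y)=\{n\le t:P^+(n)\le y\}$ and $Z(t)=S(t,3)$.

A \emph{cycle} is a chain of length at least $3$ in which one end divides the other. A chain \emph{serves} the pair $(u,v)$ if one end is a multiple of $u$ and the other a multiple of $v$. It then serves $(u',v')$ whenever $u'\mid u$ and $v'\mid v$. The notation
$$d_0\,[p_1]\,d_1\,[p_2]\,d_2\cdots[p_k]\,d_k$$
stands for a chain in which $[p_i]$ is $p_i$ times a chain of $p_i$-smooth integers serving $(d_{i-1},d_i)$. We call $[p_i]$ a \emph{block} and the $d_i$ \emph{connectors}. Blocks attached to different primes are disjoint. The ends of a block $[p]$ are always described before multiplication by $p$.

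Two constructions are used throughout. The first is a rotation in the manner of P\'osa.

\begin{lemma}\label{open}
Let $V$ be the set of terms of a cycle, with $1\notin V$. Let $u,v>1$ be distinct, and suppose that one of them has a divisor in $V$. Then $V\cup\{1,u,v\}$ can be ordered as a chain with ends $u$ and $v$.
\end{lemma}

\begin{proof}
Write the cycle as $v_1,\dots,v_n$. If $u=v_1$ and $v=v_j$, take $v_1,\dots,v_{j-1},1,v_n,\dots,v_j$. If $u=v_1$ and $v\notin V$, take $v_1,\dots,v_n,1,v$. If $u,v\notin V$ and $v_1\mid u$, take $u,v_1,\dots,v_n,1,v$.
\end{proof}

\begin{lemma}\label{stair}
Let $t\ge18$. Any subset of $Z(t)$ containing $Z(t)\cap(t/6,t]$ can be ordered as a chain from a power of $2$ to a power of $3$, in which the two largest powers of $2$ are consecutive. If the last term exceeds $2t/3$, the term before it is also a power of $3$.
\end{lemma}

\begin{proof}
Call row $j$ the set of elements of the form $3^j2^i$. Any ordering of a row is a chain. Let $3^b$ be the largest power of $3$ in $Z(t)$. For $j<b$, row $j$ has one element $e_j$ in $(t/6,t/3]$, and $3e_j$ is the largest element of row $j+1$. Begin with the elements $\le t/6$ of row $0$, followed by the others in decreasing order. For $0<j<b$, go through row $j$ from $3e_{j-1}$ to $e_j$. Finish with row $b$ in decreasing order.
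\end{proof}

We call this chain a \emph{staircase}. Together with any disjoint chain from a power of $2$ to a power of $3$, it forms a cycle.

Finally, let $\varphi_\alpha(x)=x/(\log x-\alpha)$. From \cite{RS} and \cite{Du} we have
\begin{equation}\label{pi}
\begin{gathered}
\frac{x}{\log x}<\pi(x)<\frac{1.25506\,x}{\log x}\quad(x\ge17),\qquad \pi(x)\le\varphi_{1.112}(x)\quad(x\ge4),\\
\pi(x)>\varphi_{1/2}(x)\quad(x\ge67),\qquad \pi(x)\ge\frac{x}{\log x}\Big(1+\frac1{\log x}\Big)\ge\varphi_{0.86}(x)\quad(x\ge599).
\end{gathered}
\end{equation}
The bound with $\varphi_{1/2}$ also holds at the primes from $41$ to $61$. By \cite{Na}, there is a prime in $(x,1.2x)$ for $x\ge25$. It follows that the ratio of two consecutive primes $\ge5$ is at most $11/7$.

\section{Proof of Theorem 1}

Let $\A(x,y)=\A(x)\cap S(x,y)$. For $y\ge5$ we have
\begin{equation}\label{Arec}
\A(x,y)=\A(x,3)\ \sqcup\bigsqcup_{5\le p\le\min(y,\sqrt x)}p\,\A(x/p,p).
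\end{equation}
The set $\A(x,3)$ is $Z(x/2)$ without the power of $3$ in $(x/3,x/2]$, if there is one. By Lemma~\ref{stair}, for $x\ge36$ it has a staircase even after removal of any integers $\le x/12$.

For $x<9$, the set $\A(x)$ is an initial part of the chain $1,2,4$. For $9\le x<56$ and $y\ge5$, we order $\A(x,y)$ as follows, deleting the terms that do not belong to it:
\begin{equation}\label{Asmall}
\begin{array}{ll}
16,8,4,2,20,10,5,15,1,18,9,3,6,12,24&\text{if }7\notin\A(x,y),\\
16,8,4,2,14,7,1,20,10,5,15,3,9,18,6,12,24&\text{if }7\in\A(x,y).
\end{array}
\end{equation}
These chains serve every pair of elements of $\A(x,y)$ that lies in $\{2,4,8,16\}\times\{3,6,12\}$.

Let $E(k)$ be the number of even elements of $\A(k)$.

\begin{lemma}\label{even}
For $s\ge128$, we have $E(s)\ge\pi(s)-\pi(s/2)+1$ and $E(2s)\ge\pi(s)-\pi(s^{2/3})+1$.
\end{lemma}

\begin{proof}
Consider the integers $b\le k$ such that $b\notin\A(k)$ and $b/P^-(b)\in\A(k)$. Every $n\le k$ outside $\A(k)$ is a multiple of exactly one of them, and $\A(k)\subset[1,k/2]$. Counting the integers up to $k$ and up to $k/2$ gives the identity of Saias \cite[Lemme 2.5]{S6}:
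$$|\A(k)|=\#\{b:\lfloor k/b\rfloor\text{ is odd}\}-(\lfloor k\rfloor\bmod2).$$
The even $b$ lie in $(k/2,k]$, so their odd parts are distinct elements of $\A(k)$. Every prime in $(\sqrt k,k]$ is one of the $b$. Hence
$$E(k)\ge\#\{p>\sqrt k:\lfloor k/p\rfloor\text{ is odd}\}-(\lfloor k\rfloor\bmod 2).$$
The first inequality follows, since $(s/6,s/5]\cup(s/4,s/3]$ contains two primes.

For the second, take $k=2n$ with $n=\lfloor s\rfloor$. The primes counted are then the prime factors of $\binom{2n}{n}$ that exceed $\sqrt{2n}$. This coefficient is at least $4^n/(2\sqrt n)$, and each prime power dividing it is at most $2n$. So its number of distinct prime factors is at least
$$\frac{2n\log2}{\log2n}-0.57>\frac{1.25506\,n}{\log n}-1.77>\pi(s)-1.77 .$$
Since $(\sqrt{2s},s^{2/3}]$ contains two primes, we get $E(2s)>\pi(s)-\pi(s^{2/3})$.
\end{proof}

Theorem~1 follows from Lemma~\ref{open} and the case $R=\emptyset$ of the next statement.

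\begin{proposition}
Let $x\ge56$, let $y\ge5$ be prime, and put $\rho=\min(2\sqrt{x/y},\,x/64)$. Let $R$ be a set of even integers such that $\max(y,F(d))\le\rho$ for every $d\in R$. Then $\A(x,y)\setminus(R\cup\{1\})$ can be ordered as a cycle.
\end{proposition}

\begin{proof}
We use induction on $\lfloor x\rfloor$. By \eqref{Arec}, it is enough to join the blocks into a chain from $3$ to a power of $2$ whose $3$-smooth connectors are at most $x/12$. The staircase then closes it.

\medskip\noindent\emph{Case 1: $R=\emptyset$ and $x<128^2$.}
If $x<63$ and $y\ge7$, take $2[7]4[5]3$, with the chain $2,1,4$ in the block $[7]$. Otherwise let $P_1>\dots>P_m$ be the primes in $[7,\min(y,\sqrt x)]$, with $m\ge0$. Let $c_1,c_2,\dots$ be the list $3,2,6,4,12,8$, followed by the other even $3$-smooth numbers $16,18,24,32,\dots$ in increasing order. Let $d_0$ be the largest power of $2$ not exceeding $x/12$. We take
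$$c_1[P_1]c_2\cdots[P_m]c_{m+1}[5]d_0 .$$
For each prime $P_1\le127$ one checks that
\begin{itemize}
\item $2P_i\max(c_i,c_{i+1})\le P_1^2$ for $i\le m$;
\item $56P_i\le P_1^2$ for $6\le i\le m$;
\item the powers of $2$ among $c_1,\dots,c_{m+1}$ are at most $P_1^2/24$, and so differ from $d_0$.
\end{itemize}
Also $x/P_1\ge9$. Thus the two connectors next to a block $[p]$ belong to $\A(x/p,p)$. If $x/p\ge56$, the block is given by the induction hypothesis and Lemma~\ref{open}. If not, then either $p=P_i$ with $i\le5$, or $p=5$ and $m\le3$, and the block is given by \eqref{Asmall}.

\medskip\noindent\emph{Case 2: $R\ne\emptyset$ or $x\ge128^2$.}
Every prime in \eqref{Arec} now satisfies $x/p\ge64$. Put $s=\sqrt x$, $U=x^{1/3}>5$ and $z=\min(2s,x/64)$. Treating $U\le25$ and $U>25$ separately, we see that
\begin{equation}\label{zU}
z\le(7U/11)^2<U^2/2 .
\end{equation}
Let $5=q_1<\dots<q_r\le U<P_m<\dots<P_1$ be the primes in \eqref{Arec}.

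We first choose distinct even connectors $c_1,\dots,c_{m+1}\notin R$. We require that $c_1$ be a power of $2$, that each $c_i$ be $3$-smooth or satisfy $F(c_i)\le z$, and that $F(c_i),F(c_{i+1})\le x/P_i$ for $i\le m$.

If $R=\emptyset$, then $z=2s$, and we take the even integers in increasing order of $F$. Lemma~\ref{even} gives $F(c_{i+1})\le s$ when $P_i>s/2$, and $F(c_{i+1})\le2s$ in all cases, as required.

If $R\neq\emptyset$ and $m=0$, we take the power of $2$ in $(\rho/2,\rho]$. It satisfies $F(c_1)\le x/y$.

If $R\ne\emptyset$ and $m\ge1$, then $U<y\le4^{1/3}U$. Moreover $\tau=x/y$ satisfies $\tau\ge\max(64,y^2/4)$, and $R\subset[2,\sqrt\tau]\subset[2,U]$. For $y<160$ we use the even $3$-smooth numbers in $(\sqrt\tau,\tau/2]$. According as $y\le31$, $37\le y\le61$ or $67\le y<160$, there are at least $4$, $9$ or $16$ of them, while $m$ is at most $3$, $6$ or $12$. For $y>160$ we have $U>100$, so that $z=2s\le x/y$ and $\pi(s)\ge1.44U\ge\pi(y)+|R|$. Lemma~\ref{even} then leaves at least $m+1$ even elements in $\A(2s)\setminus R$. In both cases the candidates include a power of $2$.

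For each prime $p$ in \eqref{Arec}, let $R_p$ be the set of $p$-smooth $d$ such that $pd\in R\cup\{c_1,\dots,c_{m+1}\}$. Such a $d$ is even and satisfies $F(pd)\le z$, that is, $\max(p,F(d))\le z/p$. So the induction hypothesis applies to $(x/p,p,R_p)$. By Lemma~\ref{open}, the set $\A(x/p,p)\setminus R_p$ can be ordered as a chain with any two prescribed ends $>1$.

Let $w_j\ge2$ be the least power of $2$ with $2q_jw_j>z$. By \eqref{zU},
$$z<F(q_jw_j)\le\max(q_j^2,2z)\le U^2=x/U .$$
We let the block $[q_j]$ begin at $q_{j-1}w_{j-1}$ (at $3$ if $j=1$) and end at $w_j$ (at $c_{m+1}$ if $j=r$). Consecutive blocks are then adjacent, because $q_jw_j\mid q_{j+1}q_jw_j$. The last display shows that the ends $q_{j-1}w_{j-1}$ and $w_j$ lie in $\A(x/q_j,q_j)\setminus R_{q_j}$. If $m=0$, clearly $c_1\notin R_{q_r}$. If $m\ge1$, then $q_r>7U/11\ge\sqrt z$, so all the $c_i$ are $q_r$-smooth and $R_p=\emptyset$ for $p\ge q_r$. The required chain is
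$$3\,[q_1][q_2]\cdots[q_r]\,c_{m+1}[P_m]c_m\cdots c_2[P_1]c_1 .$$
This proves the proposition, and with it Theorem~1.
\end{proof}

\section{Proof of Theorem 2}

Let $\Theta$ be the nondecreasing function that vanishes for $t<1$ and is given for $t\ge1$ by the second column of Table~1. The other columns are explained in \S4.4.

\begin{table}[ht]
\centering\small
$\begin{array}{l|c|c|c|c}
\text{range of }t&\Theta(t)&\text{mean of }\log t&\text{mass}\le&\text{mean of }h\ge\\ \hline
{[1,2)}&3&0.307&0.1667&1.49\\
{[2,18/7)}&5&0.814&0.0593&1.27\\
{[18/7,42/11)}&7&1.148&0.0744&1.21\\
{[42/11,56/13)}&11&1.403&0.0223&1.16\\
{[56/13,4.7)}&17&1.504&0.0140&1.52\\
{[4.7,5.3)}&29&1.607&0.0153&1.91\\
{[5.3,6.7)}&31&1.787&0.0268&1.80\\
{[6.7,8.8)}&41&2.038&0.0275&1.69\\
{[8.8,10.5)}&53&2.267&0.0185&1.68\\
{[10.5,12.3)}&71&2.430&0.0163&1.78\\
{[12.3,16.2)}&101&2.644&0.0241&1.87\\
{[16.2,25)}&173&3.003&0.0351&2.01\\ \hline
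{[25,35)}&7.3\,t&&0.0312&1.60\\
{[35,50)}&9.2\,t&&0.0294&1.83\\
{[50,75)}&11.4\,t&&0.0300&2.04\\
{[75,130)}&14\,t&&0.0364&2.21\\
{[130,300)}&20.5\,t&&0.0478&2.55\\
{[300,1000)}&24\,t&&0.0599&2.59\\
{[1000,\infty)}&3.08(\log t+2.4)\,t&&&2.79
\end{array}$
\caption{The function $\Theta$. In the last seven rows we write $\Theta(t)=\lambda t$.}
\end{table}

Define subsets of $S(t,y)$ recursively by
\begin{equation}\label{Brec}
\B(t,y)=Z(t)\ \sqcup\bigsqcup_{5\le p\le y,\ p\le\Theta(t/p)}p\,\B(t/p,p),
\end{equation}
and put $B(t)=|\B(t,\infty)|$. In \S\S4.1--4.3 we show that $f(t)\ge B(t)$ for $t\ge30$. In \S4.4 we estimate $B(t)$.

\subsection{Small blocks}

Let $y\ge5$ be prime. We call $(t,y)$ \emph{regular} if $t\ge30$, or if $t\ge18$ and $y=5$.

\begin{lemma}\label{small}
Suppose that $(t,y)$ is not regular, and let $u,v\in S(t,y)$. In each of the following cases, some chain contained in $S(t,y)$ and containing $\B(t,y)$ serves $(u,v)$.
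\begin{enumerate}
\item[(a)] $t<24$, and $u,v$ are consecutive terms of $2,3,4,6,8,9,10,12,16,18,20,21,22$, or $(u,v)$ is $(8,12)$ or $(9,12)$.
\item[(b)] $t<9$ and $(u,v)=(3,6)$.
\item[(c)] $t\ge24$, and either $(u,v)=(21,22)$, or $u,v$ are distinct multiples of $2$ or $3$, not both odd and not both in $\{2,14,21,22,26,28\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) and (b), use one of the following chains, after deleting the terms $>t$:
$$\begin{array}{ll}
3\le t<10:&8,4,2,1,9,3,6;\qquad 8,4,2,6,3,1,9;\qquad 3,1,8,4,2,6\ \ (t<9);\\[1mm]
10\le t<18:&16,8,4,2,10,5,15,1,9,3,6,12;\qquad 16,8,4,1,15,5,10,2,6,12,3,9;\\
&9,3,12,6,2,4,16,8,1,15,5,10;\qquad 10,5,15,1,9,3,6,2,16,8,4,12;\\
&9,3,6,2,10,5,15,1,16,8,4,12;\\[1mm]
18\le t<24:&18,9,3,15,5,20,10,2,14,7,21,1,6,12,4,8,16;\\
&12,6,18,9,3,15,5,20,10,2,14,7,21,1,4,8,16;\\
&9,18,6,3,15,5,20,10,2,14,7,21,1,16,8,4,12;\\
&18,9,3,6,12,4,8,16,2,14,7,21,1,15,5,10,20;\\
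&20,10,5,15,3,9,18,6,1,21,7,14,2,16,8,4,12;\\
&20,10,5,15,1,3,9,18,6,12,4,8,16,2,14,7,21;\\
&21,7,14,2,20,10,5,15,3,9,18,6,12,4,8,16,1,22.
\end{array}$$
For $24\le t<30$, with the same convention, $\B(t,y)$ is the union of the cycle and the chain
$$H=3,15,5,10,20,4,16,8,24,12,6,18,9,27,\qquad H'=1,21,7,28,14,2 .$$
Every even term of $H$ has an even neighbour on $H$. If $u,v\in H$ and $u$ is even, write $H$ as $v_1,\dots,v_n$ with $u=v_1$, $v=v_j$ and $v_n$ even, and take $v_1,\dots,v_{j-1},H',v_n,\dots,v_j$.

Suppose that $v\in H$ and $u\notin H$. If $u\in\{2,22,26\}$, start at $u$, follow $H'$ from $2$ to $1$, and go round $H$ so as to end at $v$. If $u\in\{14,21,28\}$, first insert $2$ into $H$ between $4$ and $16$. Then order the multiples of $7$ as a chain starting at $u$, pass through $1$, and go round $H$. Finally, for $(21,22)$, take $21,7,28,14,2$, go round $H$ starting at $4$, and end with $1,22$.
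\end{proof}

\subsection{The cycle}

An integer $d\ge2$ is \emph{admissible for $t$} if $P^-(d)\le3$, or if $P^-(d)\le7$ and $d\le t/600$.

\begin{proposition}\label{main}
Let $(t,y)$ be regular, and let $R\subset[2,0.8\sqrt{t/y}]$ be a set of integers admissible for $t$. There is a cycle whose set of terms $V$ satisfies
$$\B(t,y)\setminus(R\cup\{1\})\subset V\subset S(t,y)\setminus(R\cup\{1\}),$$
and in which the two largest powers of $2$ not exceeding $t$ are consecutive.
\end{proposition}

Taking $R=\emptyset$ and adding the term $1$, we obtain $f(t)\ge B(t)$ for $t\ge30$.

\begin{proof}
We use induction on $\lfloor t\rfloor$. The primes in \eqref{Brec} are all the primes from $5$ to some prime $P$. Put
$$\tau=t/P,\qquad\rho=0.8\sqrt\tau ,$$
so that $P\le\Theta(\tau)$ and $R\subset[2,\rho]$. It is enough to join the blocks into a chain from a power of $2$ to a power of $3$ which avoids $R\cup\{1\}$ and whose $3$-smooth terms are at most $t/6$. The staircase on the remaining elements of $Z(t)\setminus(R\cup\{1\})$ closes this chain and supplies the required edge.

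\medskip\noindent\emph{Case 1: $t<162$.}
Here $R\subset\{2,3,4\}$. If $\rho<2$, we use the following chains, where the lower bound for $t$ comes from regularity or from Table~1:
$$\begin{array}{c|c|l}
P&t\ge&\\ \hline
5&18&2[5]3\\
7&30&3[7]2[5]4\\
11&42&3[11]2[7]6[5]4\\
13&56&9[5]4[11]3[13]2[7]8\\
17&73&2[17]3[13]4[11]6[7]8[5]9\\
19&89&2[19]3[17]4[13]6[11]8[7]12[5]9\\
23&108&9[11]2[23]3[19]4[17]6[13]8[7]12[5]16\\
29&136&9[13]2[29]3[23]4[19]6[17]8[11]12[5]18[7]16
\end{array}$$
For larger $\rho$ we use these:
$$\begin{array}{c|l|l}
P&2\le\rho<3,\text{ so that }t\ge6.25P&\rho\ge3,\text{ so that }t>14P\\ \hline
5&3[5]4&8[5]9\\
7&3[7]6[5]4\ \ (t<60),\quad 3[7]4[5]8\ \ (t\ge60)&8[7]12[5]9\\
11&3[11]4[7]6[5]8&8[11]12[7]16[5]9\\
13&3[13]4[11]6[5]9[7]8&\\
17&3[17]4[13]6[11]8[7]9[5]16&\\
19&3[19]4[17]6[13]8[11]9[7]12[5]16&\\
23&3[23]4[19]6[17]8[13]9[11]12[5]18[7]16&
\end{array}$$
If $(t/p,p)$ is regular, the block $[p]$ is given by the induction hypothesis and Lemma~\ref{open}. If not, it is given by Lemma~\ref{small}(a) or (b), applied to its two connectors or to multiples of them.

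\medskip\noindent\emph{Case 2: $t\ge162$.}
Put
$$s=\sqrt t,\qquad z=0.8s,\qquad X=\min(5s/8,\,t/30).$$
Then $X>5$, $z/2\le X<z$ and $2zX\le t$. Let $P=P_1>\dots>P_m$ be the primes in $(X,P]$, with $m\ge0$.

\smallskip\emph{The connectors.}
If $2\le\rho<3$, let $c_1=3$ and let $d_0$ be the largest power of $2$ not exceeding $t/6$. Otherwise let $c_1$ be the least power of $2$ exceeding $\rho$, and $d_0$ the least power of $3$ exceeding $z$. In both cases $c_1\le z<d_0\le t/6$. The \emph{list} $c_1,c_2,\dots$ continues with the following integers, other than $c_1$ and $d_0$:
\begin{itemize}
\item the $d\in(\rho,z]$ with $P^-(d)\le3$, or with $P^-(d)\le7$ when $s\ge480$;
\item the even $3$-smooth numbers exceeding $z$.
\end{itemize}
They are taken in increasing order, except that $14$ and $15$, if present, come just after $24$. All terms of the list are admissible for $t$. None is a prime $\ge5$, since $\rho\le7$ implies $t\le\tau\Theta(\tau)<480^2$. We prove in \S4.3 that
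\begin{equation}\label{hall}
P_i\max(c_1,\dots,c_{i+1})\le t\qquad(1\le i\le m).
\end{equation}

For $5\le p\le P$, let $R_p$ be the set of $p$-smooth $d\ge2$ such that $pd\in R\cup\{c_1,\dots,c_{m+1}\}$. Its elements are admissible for $t/p$ and at most $z/p=0.8\sqrt{(t/p)/p}$. So the induction hypothesis applies to $(t/p,p,R_p)$ whenever $(t/p,p)$ is regular, and gives a cycle $V_p$.

\smallskip\emph{The primes $P_i$.}
We have $R_{P_i}=\emptyset$, and all the $c_j$ are $X$-smooth. If $(t/P_i,P_i)$ is regular, then $P^-(c_i)\in V_{P_i}$, and Lemma~\ref{open} gives a block with ends $c_i$ and $c_{i+1}$. If not, then $\tau<30$ and $s<480$, and by \eqref{hall} the pair $(c_i,c_{i+1})$ is covered by Lemma~\ref{small}(a) or (c). The only pair needing comment is $(12,18)$, which arises when $d_0=16$. It forces $P=29$, $P_i=7$ and $t>181$, so it falls under (c). We obtain the chain $c_{m+1}[P_m]\cdots c_2[P_1]c_1$.

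\smallskip\emph{The primes up to $X$.}
Let $q_1<\dots<q_r$ be the primes in $[5,\min(X,P)]$ that are not in $R$, and suppose that $r\ge1$. Each $(t/q_j,q_j)$ is regular. Let $w_j\ge2$ be the power of $2$ with $z<q_jw_j\le2z$. We let $[q_j]$ begin at $q_{j-1}w_{j-1}$ (at $d_0$ if $j=1$) and end at $w_j$ (at $c_{m+1}$ if $j=r$). These two ends are distinct, and we check the other requirements for using Lemma~\ref{open}.
\begin{itemize}
\item The ends lie in $S(t/q_j,q_j)$. This follows from $2zX\le t$ and \eqref{hall}, except for $d_0$ when $q_1\neq5$. In that case $5\in R$, so $t\ge3000$, $q_1\le11$ and $d_0\le3z\le t/11$.
\item The ends are not in $R_{q_j}$. Each of them exceeds $z/q_j$, except possibly $c_1$ when $m=0$, and then it suffices that $c_1>\rho$. For $c_{m+1}\ge3$ with $m\ge1$, use $q_r\ge5$ if $z<15$, and $q_r>X/2=5s/16$ otherwise.
\item The first end has a divisor in $V_{q_j}$, namely $w_{j-1}$ or $d_0$.
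\end{itemize}
As in Section~3, we obtain a chain
\begin{equation}\label{train}
d_0\,[q_1][q_2]\cdots[q_r]\,c_{m+1}[P_m]c_m\cdots c_2[P_1]c_1 .
\end{equation}
It contains all the blocks, unless $R$ contains a prime $q\in\{5,7\}$ with $q\le P$.

\smallskip\emph{The primes in $R$.}
In that remaining case $t\ge3000$ and $\rho\ge5$. If $r=0$, then $P\le7$, and we replace \eqref{train} by the staircase on $Z(6\rho)\cap(\rho,6\rho]$. In either situation we have a chain from a power of $3$ to a power of $2$, say $w$, in which no power of $2$ exceeds $2.15s$. Since $8.6s\le t/6$, there are two powers of $2$, $w'<w''$, in $(2.15s,t/6]$. Open the cycle $V_q$ between its two largest powers of $2$. The resulting chain avoids $1$ and serves any two distinct powers of $2$ not exceeding $t/q$. We can therefore extend our chain by $w[q]w'$ if one block is missing, and by $w[7]w'[5]w''$ if both are.
\end{proof}

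\subsection{The supply of connectors}

We prove \eqref{hall}, assuming $m\ge1$.

\medskip\noindent\emph{The range $\tau<25$ or $t<3900$.}
Take the list that corresponds to $\rho=2$, and let $P$ and $t\ge162$ vary freely. Then \eqref{hall} remains true when $t$ increases or $P$ decreases. Direct multiplication shows that it holds at $t=T(P)$, where $T(P)=162$ for $P\le29$ and
{\small
$$\begin{array}{c|ccccccccccc}
P&31&37&41&43&47&53&59&61&67&71&73\\
T(P)&193&232&272&312&408&464&552&625&690&740&820\\ \hline
P&79&83&89&97&101&103&107&109&113&127&131\\
T(P)&861&954&1062&1180&1239&1340&1420&1491&1608&1704&1780\\ \hline
P&137&139&149&151&157&163&167&173&179&&\\
T(P)&1940&2037&2136&2328&2424&2472&2568&2667&2794&&
\end{array}$$}%
For example, for $P=41$ and $t=272$ the products are $41\cdot4$, $37\cdot6$, $31\cdot8$, $29\cdot9$, $23\cdot10$, $19\cdot12$, $17\cdot16$, $13\cdot18$ and $11\cdot24$.

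Let $P^{(k)}$ be the $k$th prime after $P$. If $t\ge T(P^{(k)})$, then \eqref{hall} holds for $P$ even after the first $k$ terms of this list are deleted. We now return to the actual value of $\rho$, and use $P\le\Theta(\tau)$.
\begin{itemize}
\item If $\rho<2$, then $P\le31$, and \eqref{hall} is checked at $P=31$, $t=162$ with the list $2,3,4,6,8,9,10,12,16$.
\item If $2\le\rho<3$, then $\tau\ge6.25$ and Table~1 gives $t\ge T(P)$.
\item If $3\le\rho<4$, then $\tau>14$ and Table~1 gives $t\ge T(P^{(1)})$.
\item If $\rho\ge4$ and $t<3900$, then $P>X$ gives $\rho<8$, so at most the terms $3,4,6$ are lost. Here $P\le151$ and $t\ge\max(162,25P)\ge T(P^{(3)})$.
\end{itemize}

\medskip\noindent\emph{The range $\tau\ge25$ and $t\ge3900$.}
Now $X=5s/8>39$ and $t/P_i\ge\tau\ge\max(24,c_1)$. So \eqref{hall} says that the list has at least $i+1$ terms not exceeding $t/P_i$.

Among the last seven rows of Table~1, choose the first for which $P\le\lambda\tau$, where $\lambda=3.08(\log\tau+2.4)$ in the last row. Let $\tau_0$ be the left end of its range, so that $\tau\ge\tau_0$. Put
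$$(\delta,\varepsilon,\alpha)=(2/3,\ 5/3,\ 1/2)\ \text{ if }\lambda\le14,\qquad(\delta,\varepsilon,\alpha)=(27/35,\ 5,\ 0.86)\ \text{ otherwise}.$$
In the second case $s>130\sqrt{14}>480$. For $\rho\le k\le z$, the list has at least $\delta(k-\rho)-\varepsilon$ terms not exceeding $k$. For $\varepsilon=5$ we use the fact that the number of integers up to $k$ coprime to $30$ is within $1$ of $4k/15$. Write
$$\ell=\log(\lambda\tau),\qquad K=\ell-\alpha-1-\log2,\qquad C=2+\varepsilon+\delta\rho .$$

Suppose first that $P_i=P/k\ge1.25s$, so that $t/P_i=k\tau\le z$. By \eqref{pi} it suffices that
$$\varphi_{1.112}(P)-\varphi_\alpha(P/k)+C\le\delta k\tau .$$
For fixed $k$ the left side increases with $P$, because $\varphi'_{1.112}(x)\ge\varphi'_\alpha(x)$ and $x\varphi_\alpha'(x)$ increases for $x\ge78$. So we may take $P=\lambda\tau$. From $\log k\ge\log2+1-2/k$ we get $\varphi_\alpha(\lambda\tau/k)\ge\lambda\tau/(Kk+2)$. Moreover
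$$\delta k+\frac{\lambda}{Kk+2}\ge2\sqrt{\frac{\delta\lambda}K}-\frac{2\delta}K .$$
It therefore suffices that
\begin{equation}\label{I}
\frac{\lambda\sqrt K}{\ell-1.112}+\frac{C\sqrt K}{\tau}+\frac{2\delta}{\sqrt K}\le2\sqrt{\delta\lambda}.
\end{equation}

Suppose next that $P_i<1.25s$, so that $t/P_i>z$. The first two even $3$-smooth numbers above $z$ are at most $4z/3$ and $3z/2$, as one sees by repeatedly doubling $48,54,64,72$. By \cite{Na} we have $P_m\le1.2X$ and, if $m\ge2$, $P_{m-1}\le1.44X$. Hence $t/P_m\ge3z/2$ and $t/P_{m-1}\ge4z/3$. It is thus enough that the list have $m-1=\pi(P)-\pi(P_m)$ terms not exceeding $z$.

If $P\le173$, then $m-1\le27$, while the number of these terms is at least $\frac23z(1-41^{-1/2})-\frac53>26$. Otherwise $P\ge P_0$, where $P_0=179$ if $\lambda=7.3$, and $P_0=\lambda^-\tau_0$ in the later rows, $\lambda^-$ being the value of $\lambda$ in the preceding row. We need $\varphi_{1.112}(P)-\varphi_{1/2}(X)\le\delta(z-\rho)-\varepsilon$. Dividing by $s=\sqrt{\tau P}$ and using $P_0\le P\le\lambda\tau$, we see that it suffices that
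\begin{equation}\label{II}
\frac{\sqrt\lambda}{\ell-1.112}+\frac{\varepsilon}{\sqrt{\tau P_0}}+\frac{0.8\,\delta}{\sqrt{P_0}}\le0.8\,\delta+\frac{0.625}{\log(0.625\,\tau\sqrt\lambda)-0.5}.
\end{equation}

For fixed $\lambda$, the left side minus the right side decreases with $\tau$ in both \eqref{I} and \eqref{II}. At $\tau=\tau_0$ the two sides compare as follows:
$$\begin{array}{c|c|c|c}
\tau_0&\lambda&\eqref{I}&\eqref{II}\\ \hline
25&7.3&4.31<4.41&0.7247<0.7260\\
35&9.2&4.81<4.95&0.7016<0.7024\\
50&11.4&5.40<5.51&0.6811<0.6835\\
75&14&6.09<6.11&0.6651<0.6672\\
130&20.5&7.91<7.95&0.694<0.732\\
300&24&8.54<8.60&0.643<0.715
\end{array}$$
In the last row of Table~1 we have $K\ge7.7$ and $\log\tau+2.4\le K+1.6$. So $\omega=\sqrt{\lambda K/\delta}$ lies in $[K,2K+1.6]$, and \eqref{I} follows from
$$2\omega-\frac{\omega^2}{K+1.44}\ge2.38>2+\frac{CK}{\delta\tau}.$$
The first of these inequalities is checked at the two ends of the interval, by concavity. In the same row, the left side of \eqref{II} is less than $0.6<0.8\delta$. This proves \eqref{hall}.

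\subsection{The length of the chain}

Put
$$\Pi(y)=\prod_{p\le y}\Big(1-\frac1p\Big),\qquad\Sigma(y)=\sum_{p\le y}\frac{\log p}{p-1},\qquad M_\sigma(y)=\prod_{p\le y}\Big(1+\frac{1-p^{-\sigma}}{p-1}\Big).$$
For $2\le y\le10^8$, Theorems 21 and 23 of \cite{RS} give $\Pi(y)<e^{-\gamma}/\log y$ and
$$\Sigma(y)>\log y-\gamma-\sum_{p>y}\frac{\log p}{p(p-1)} .$$
The last sum is at most $2.04/(y-1)$, since $\sum_{p\le x}\log p<1.02x$ for $x>0$ \cite{RS}. For $y\ge2^{25}$ we have $|\Sigma(y)-\log y+\gamma|\le0.084/\log^2y$, by \cite[\S5]{W2}. Hence
\begin{equation}\label{sigma}
\Sigma(y)\ge\log y-0.5776-\frac{2.04}{y-1}\quad(y\ge2),\qquad\Sigma(y)\ge\log y-0.59\quad(y\ge180).
\end{equation}
On $[1,\infty)$ we define
$$d\nu(t)=B(t)\,\Pi(\Theta(t))\,\frac{dt}{t^2},\qquad g(t)=\Sigma(\Theta(t))-\log t .$$

\begin{lemma}\label{count}
For $\sigma\ge0$, we have
\begin{equation}\label{wald}
\int t^{-\sigma}M_\sigma(\Theta(t))\,d\nu(t)=\frac1{1+\sigma}.
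\end{equation}
In particular $\nu$ is a probability measure. Moreover
$$\liminf_{x\to\infty}\frac{B(x)\log x}{x}\ge\frac{1+\int g\,d\nu}{1-e^{-\gamma}} .$$
\end{lemma}

\begin{proof}
For a nondecreasing function $\theta$ with $\theta(n)\ge\max(2,n)$, let $\D_\theta$ be the set of $n=q_1\cdots q_k$, $q_1\le\dots\le q_k$, such that $q_{j+1}\le\theta(q_1\cdots q_j)$ for $0\le j<k$. We use two results of Weingartner. First \cite[\S2]{W2},
\begin{equation}\label{W1}
\sum_{n\in\D_\theta}\frac1{n^{1+\sigma}}\prod_{p\le\theta(n)}\Big(1-\frac1{p^{1+\sigma}}\Big)=1
\end{equation}
for $\sigma>0$, and also for $\sigma=0$ if $\D_\theta$ has density zero. Second (\cite[Theorem 1.2]{W1}, \cite[Theorem 1]{W2}), if $\theta(n)\ll n$, the counting function of $\D_\theta$ is asymptotic to $c_\theta x/\log x$, where
\begin{equation}\label{W2}
c_\theta=\frac1{1-e^{-\gamma}}\sum_{n\in\D_\theta}\frac{\Sigma(\theta(n))-\log n}{n}\,\Pi(\theta(n)).
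\end{equation}

For $a\ge1$, let $\D(a)$ be the set obtained with $\theta(n)=\Theta(an)$. It increases with $a$. By \eqref{Brec}, an integer $n\le t$ lies in $\B(t,\infty)$ if and only if $n\in\D(t/n)$. Thus $|\D(a)\cap[1,x]|\le B(ax)\le f(ax)=o(x)$. Multiply \eqref{W1} by $a^{-2-\sigma}$, integrate over $a\ge1$ and put $t=an$. This gives \eqref{wald}.

To apply \eqref{W2}, fix $Y>1000$ and replace $\Theta(t)$ by the smaller value $t\,\Theta(Y)/Y$ for $t>Y$. Denote the resulting objects by $\D_Y(a)$, $c_Y(a)$, $\nu_Y$ and $g_Y$. For $1\le a<a'$, the set $\B(x,\infty)$ contains $\D_Y(a)\cap(x/a',x/a]$. Since $c_Y$ is nondecreasing, Riemann sums give
$$\liminf_{x\to\infty}\frac{B(x)\log x}{x}\ge\int_1^\infty c_Y(a)\frac{da}{a^2}=\frac{1+\int g_Y\,d\nu_Y}{1-e^{-\gamma}} .$$
For the equality, write $\Sigma(\theta(n))-\log n=g_Y(an)+\log a$ in \eqref{W2} and use \eqref{W1} with $\sigma=0$. On $[1,Y]$ we have $\nu_Y=\nu$ and $g_Y=g$. Beyond $Y$ both $g_Y$ and $g$ are positive, by \eqref{sigma}. It remains to let $Y\to\infty$.
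\end{proof}

The measure $\nu$ has a heavy tail, on which $g$ grows like $\log\log t$. To avoid computing this tail, we use \eqref{wald} in the manner of Wald's identity and replace $g$ by a function that is nearly constant for large $t$. Put $J(u)=e^{-0.7u}+1.7u$.

\begin{lemma}\label{J}
For $y\ge2$ and $\sigma>0$, we have $J\big(\sigma(\Sigma(y)+0.7)\big)\le(1+0.7\sigma+0.24\sigma^2)\,M_\sigma(y)$.
\end{lemma}

\begin{proof}
Let first $y=2$, so that $M_\sigma(y)=2-2^{-\sigma}$. Use $1-e^{-v}\ge v-v^2/2$, and bound $J$ by its Taylor polynomial of degree $4$. The right side minus the left side is then at least $0.15\sigma^3-0.096\sigma^4$, which settles $\sigma\le1.5$. For $\sigma\ge1.5$ we have $M_\sigma(2)\ge1.6$, and the left side is at most $0.24+2.37\sigma<1.6(1+0.7\sigma+0.24\sigma^2)$.

For larger $y$ we use that, on $u>0$, $J'$ is concave, $J''/J'$ decreases, and
$$\frac{J'(u)}{J(u)}\le\frac{1-e^{-u}}u,\qquad 2JJ''\le J'^2 .$$
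The first inequality is equivalent to $J(u)\le(1+0.7u)e^{0.3u}$, and $1+u+u^2/4$ lies between these two quantities. For the second, put $\xi=1-e^{-0.7u}$. Then $0.7ue^{-0.7u}\le\xi$, so
$$2JJ''\le0.98(1+0.43\xi+\xi^2)\le(1+0.7\xi)^2=J'^2 .$$

Let $p\ge3$, and put $u=\sigma(\Sigma(p-1)+0.7)$, $v=\sigma\log p$, $\eta=v/(p-1)$ and $w=u-\eta/2$. We have $w\ge v$, by \eqref{sigma} with $y\uparrow p$ if $p\ge41$, and by inspection otherwise. Next,
$$\log\frac{J'(w+\eta)}{J'(w)}\le\int_0^\eta\frac{J''}{J'}\Big(w+\frac x2\Big)dx\le\frac12\int_0^\eta\frac{J'}{J}\Big(w+\frac x2\Big)dx=\log\frac{J(u)}{J(w)} .$$
By the concavity of $J'$,
$$\frac{J(u+\eta)}{J(u)}\le1+\eta\,\frac{J'(w+\eta)}{J(u)}\le1+\eta\,\frac{J'(w)}{J(w)}\le1+\eta\,\frac{1-e^{-v}}v=1+\frac{1-p^{-\sigma}}{p-1}.$$
The lemma follows by induction over the primes.
\end{proof}

Write $L=\log t$ and $\Lambda=\Sigma(\Theta(t))+0.7$. By \eqref{wald} and Lemma~\ref{J},
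$$\int\big(e^{-\sigma L}J(\sigma\Lambda)-1\big)\,d\nu\le\frac{0.24\sigma^2-0.3\sigma}{1+\sigma}.$$
We integrate this over $\sigma>0$ against $e^{-3\sigma}d\sigma/\sigma$. The order of integration may be exchanged, since the integrand on the left is at most $1.7\sigma\Lambda e^{-\sigma L}$ and $\Lambda/(L+3)$ is bounded. With
$$\kappa(t)=\frac{1.7\Lambda}{L+3}-\log\frac{L+3+0.7\Lambda}{3},$$
we obtain
$$\int\kappa\,d\nu\le0.08-0.54\int_0^\infty\frac{e^{-3\sigma}}{1+\sigma}\,d\sigma<-0.06 ,$$
the last integral being $0.2620\ldots$ Therefore $h=g+\kappa$ satisfies
\begin{equation}\label{gh}
\int g\,d\nu\ge\int h\,d\nu+0.06 .
\end{equation}

The last three columns of Table~1 give, for each range, the $\nu$-mean of $L$, an upper bound for the $\nu$-mass, and a lower bound for the $\nu$-mean of $h$. They are obtained as follows.

For $t<25$, the step function $B$ is given by
$$\begin{array}{c|ccccccccccccccc}
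\text{from }t=&1&2&3&4&6&8&9&10&12&15&16&18&20&21&24\\ \hline
B(t)&1&2&3&4&5&6&7&9&10&11&12&15&16&17&18
\end{array}$$
so the mass and the mean of $L$ are elementary integrals. On each range $\Lambda$ is constant and $h$ is a convex function of $L$. By Jensen's inequality, the mean of $h$ is at least its value at the mean of $L$.

For $t\ge25$, the function $h$ increases with $\Lambda$. With $g_0=\log\lambda-0.59$, \eqref{sigma} gives
\begin{equation}\label{hlow}
h(t)\ge g_0+1.7+\frac{1.7(g_0-2.3)}{L+3}-\log\frac{1.7L+3.49+0.7g_0}3 .
\end{equation}
On each of the six bounded ranges $[a,b)$, the right side decreases with $t$, and we evaluate it at $t=b$. No integer in $(t/2,t]$ coprime to $6$ belongs to $\B(t,\infty)$, so $B(t)\le5t/6+4/3$ and
$$\nu\big([a,b)\big)\le\Big(\frac56+\frac4{3a}\Big)e^{-\gamma}\log\frac{\log\lambda b}{\log\lambda a}.$$
For $t\ge1000$ we have $g_0=\log(3.08(L+2.4))-0.59\ge2.765$, and \eqref{hlow} gives
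$$h(t)\ge2.80+\frac{1.7(g_0-2.3)}{L+3}-\frac{0.412g_0-0.347}{L+2.4}\ge2.80+\frac{1.26g_0-3.55}{L+3}>2.79 .$$

Let $\nu_i$ and $h_i$ be the last two entries in the $i$th row of Table~1. Since $\nu$ has total mass $1$,
$$\int h\,d\nu\ge2.79-\sum_{i=1}^{18}\nu_i\,(2.79-h_i)>2.79-0.768=2.022 .$$
By \eqref{gh} we get $\int g\,d\nu>2.082$. Proposition~\ref{main} and Lemma~\ref{count} now give
$$\liminf_{x\to\infty}\frac{f(x)\log x}{x}\ge\frac{3.082}{1-e^{-\gamma}}>7.027 .$$
This completes the proof of Theorem~2.

\end{document}
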